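\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\W}{\boldsymbol{\mathcal W}}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\title[An Abel theorem for non-linear webs]{An Abel theorem for non-linear webs and the webs by conics on quartic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a local criterion for a web on a uniruled surface to have maximal rank. Along the discriminant we define two integers $\sigma\leq\delta$, and we prove that the equality $\sigma=\delta$ forces the rank to be maximal. The converse holds when the discriminant is ordinary. For the web dual to a plane curve, this equality is that of Gorenstein and Rosenlicht, but the criterion applies to exceptional webs as well. It explains why the webs by conics on quartic del Pezzo surfaces, smooth or singular, have maximal rank, as asked by Pirio. We also show that the 10-web of a smooth quartic lies in an exceptional 12-web, and that the Spence--Kummer web of the trilogarithm lies in an exceptional 11-web.
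\end{abstract}

\maketitle

The base field is $\C$. Global webs are algebraic and may be irreducible, whereas local arguments are analytic. The superposition of webs is denoted by $\boxtimes$.

\section{\bf Introduction}

Abel's addition theorem concerns a reduced plane curve $C$ of degree $d$ and a section $\omega$ of its dualizing sheaf. If $x_1,\dots,x_d$ are the points cut on $C$ by a moving line, then
$$\int^{x_1}\omega+\cdots+\int^{x_d}\omega=\text{constant}.$$
His five-term identity for Rogers' dilogarithm $R$ has the same shape:
$$R(x)-R(y)-R\Big(\frac xy\Big)-R\Big(\frac{1-y}{1-x}\Big)+R\Big(\frac{x(1-y)}{y(1-x)}\Big)=\text{constant}.$$
Both are {\it abelian relations} (ARs) of a $d$-web, that is, tuples of first integrals of its $d$ foliations with constant sum, taken modulo constants. The dimension of the space of ARs is the {\it rank}, and it is at most $(d-1)(d-2)/2$.

The linear web dual to $C$ reaches this bound, because the bound is the arithmetic genus of $C$. Bol \cite{Bo} found that the web of the five-term identity reaches it too, although it cannot be linearized. Such webs are called {\it exceptional}, and determining them is Chern's problem. Further examples are the Spence--Kummer 9-web $\W_{SK}$ of the trilogarithm \cite{P1} and the 10-web $\W_{{\rm dP}_4}$ by conics on a smooth quartic del Pezzo surface \cite{Pe,P2}.

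In these three cases, maximality was established by finding enough ARs. Pirio observed by computation that it persists on singular quartic surfaces, and asked for a general reason behind this \cite[Question 5.2]{P2}. Our purpose is to give a principle from which the maximal rank of $\W_{{\rm dP}_4}$ follows in the same way as that of an algebraic web.

\subsection{A local criterion for maximal rank}
Let $\Gamma$ be a small disc crossing the discriminant of a web at a general point $p$. We attach two integers to it (precise definitions are in \S\ref{S:local}).
\begin{itemize}
\item The tangent directions of the web trace a curve in the projectivized tangent bundle over $\Gamma$. We let $\delta$ be its total $\delta$-invariant over $p$.
\item A tuple of first integrals can be singular at $p$ and still have a holomorphic sum. We let $\sigma$ be the number of independent singularities arising in this way.
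\end{itemize}
When the discriminant is the mirror of a local symmetry, these integers may be computed on the quotient. The germ on which they are computed is called a {\it local model}. It is {\it ordinary} when the only foliations which collide have the discriminant as a leaf, or as a simple envelope, the envelopes having distinct curvatures.

\begin{thm}\label{T:main}
Let $\W$ be a web with discriminant $\Delta$ on a smooth algebraic surface $X$, not necessarily complete. Assume that $X$ is swept out by complete rational curves.
\begin{enumerate}
\item[{\bf 1.}] {\bf [Inequality].} Every local model satisfies $\sigma\leq\delta$.
\item[{\bf 2.}] {\bf [Local to global].} If at all but finitely many points of $\Delta$ the web has a local model with $\sigma=\delta$, then it has maximal rank.
\item[{\bf 3.}] {\bf [Converse].} If $\W$ has maximal rank, then $\sigma=\delta$ for all its ordinary local models.
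\end{enumerate}
\end{thm}

For the web dual to $C$, the curve of directions over a general line is $C$ itself. The equality $\sigma=\delta$ then reflects the Gorenstein--Rosenlicht formula $\dim(\omega_C/\omega_{\widetilde C})=\delta$, see \cite[Ch.\,IV]{Se}. In Theorem \ref{T:main} the leaves need not be lines, nor even algebraic curves.

\subsection{Three consequences}
The equality $\sigma=\delta$ involves only the foliations which collide, so it lends itself to induction on the number of foliations. It also shows what an extra foliation must contribute for the rank to remain maximal.

\begin{thm}\label{T:appl}\leavevmode
\begin{enumerate}
\item[{\bf 1.}] {\bf [Quartic surfaces].} Let $S\subset\PP^4$ be an intersection of two quadrics with at worst du Val singularities. For any set $I$ of singular quadrics containing $S$, the web $\W_I$ cut on $S$ by the planes of these quadrics has maximal rank. In particular, so has the web of all conics on $S$.
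\item[{\bf 2.}] {\bf [A 12-web].} Let $e_1,\dots,e_5\in\C$ be distinct and set $R_i(z)=\prod_{j\neq i}(z-e_j)$. The web
\begin{equation}\label{E:12}
\W_{12}:\qquad du\,dv\,\prod_{i=1}^5\Big(\frac{du^2}{R_i(u)}-\frac{dv^2}{R_i(v)}\Big)=0
\end{equation}
is exceptional, of rank $55$. Its last ten foliations form $\W_{{\rm dP}_4}$, and every smooth quartic del Pezzo surface occurs.
\item[{\bf 3.}] {\bf [An 11-web].} With $\W_{SK}$ written as in \eqref{E:SK}, the web
$$\W_{11}=\W_{SK}\boxtimes\W\big(\arcsin\sqrt x+\arcsin\sqrt y,\ \arcsin\sqrt x-\arcsin\sqrt y\big)$$
is exceptional, of rank $45$.
\end{enumerate}
\end{thm}

Here is how these statements relate to earlier work.
\begin{itemize}
\item We use the connection of Pantazi and H\'enaut \cite{He}, which is flat exactly when the rank is maximal. Showing that a curvature vanishes because it has no poles is the method of Pereira--Pirio \cite{PP1} and Mar\'in--Pereira \cite{MP}, developed in \cite{BM,Be}. These works treat the Blaschke curvature, which is only the trace of the curvature of the connection. Its vanishing does not imply maximal rank \cite[Remark 1.1]{FMP}. Theorem \ref{T:main} controls the whole curvature.
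\item For the web of all conics, the conclusion of Theorem \ref{T:appl}.1 was obtained case by case in \cite[\S4.2 and \S5.1]{P2}. What is new is the uniform proof, in which no AR is written down.
\item Falla Luza, Mar\'in and Pereira \cite{FMP} recently showed that the algebraic web of tangent lines to confocal conics keeps maximal rank when the confocal net is added. They also use local monodromy to obstruct maximal rank. Our two webs extend non-algebraic webs in a similar way.
\item To our knowledge $\W_{11}$ and $\W_{12}$ are new. The families of \cite{MPP,PP1,FMP} become linearizable after removing at most two foliations. So does the 11-web of \cite[Prop.\,6.5.2]{PP2}, which shares eight foliations with $\W_{11}$. Neither of our webs has this property (\S\ref{SS:new}).
\end{itemize}

\subsection{Structure of the paper}
In {\bf \S\ref{S:nutshell}} we describe the connection along a curve as a system of ordinary differential equations. Theorem \ref{T:main} is proved in {\bf \S\ref{S:local}} and {\bf \S\ref{S:ordinary}}. Quartic surfaces are treated in {\bf \S\ref{S:dP}} and the two new webs in {\bf \S\ref{S:new}}. What remains open is discussed in {\bf \S\ref{S:questions}}.

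\section{\bf Traces and H\'enaut's connection in a nutshell}\label{S:nutshell}

We work where the $d$-web $\W$ is regular, in coordinates $(s,t)$ such that no leaf is tangent to a curve $\Gamma_\tau=\{t=\tau\}$. The $i$-th foliation is then defined by $\omega_i=ds+p_i\,dt$, with pairwise distinct $p_i$.

\subsection{Cauchy data}
A {\it tuple} $F=(F_1,\dots,F_d)$ consists of solutions of $\partial_tF_i=p_i\partial_sF_i$. It is determined by its restriction to $\Gamma_\tau$, which is arbitrary. Its {\it trace} is $\Tr F=\sum_iF_i$. The expressions
\begin{equation}\label{E:C}
C_j(F)=\big(\partial_t^j\Tr F\big)\big|_{\Gamma_\tau}=\sum_i p_i^j\,\partial_s^jF_i+(\text{lower order terms})
\end{equation}
are ordinary differential operators in $s$. We call $C_0(F),\dots,C_{d-1}(F)$ the {\it Cauchy data} of $F$. Webs with $d\leq2$ count as having maximal rank.

\begin{lem}\label{L:P}
{\rm 1.} On a simply connected part of $\Gamma_\tau$, the tuples with prescribed Cauchy data form a non-empty affine space of dimension $\binom d2$.

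{\rm 2.} Suppose that $\W$ has maximal rank. Then a tuple with zero Cauchy data has zero trace. Moreover, all traces are annihilated by a unique operator
$$P=\partial_t^d-\sum_{j<d,\ a+j\leq d}b_{aj}(s,t)\,\partial_s^a\partial_t^j .$$
The $b_{aj}$ are holomorphic, and rational in the $p_i$ and their derivatives.
\end{lem}

\begin{proof}
By Vandermonde, the $\partial_s^aC_j$ with $j<d$ are independent linear forms on jets of tuples at any point. Differentiating the $j$-th equation $d-1-j$ times gives a regular system of order $d-1$ in $d$ unknowns. The original equations impose $\binom d2$ independent conditions on its $d(d-1)$ initial values. This proves 1.

If the rank is maximal, the tuples with zero trace form a space of dimension $\binom{d-1}2+d-1=\binom d2$. They are therefore all the tuples with zero Cauchy data. By a dimension count, their $d$-jets fill the common kernel of the forms $\partial_s^aC_j$ with $j<d$ and $a+j\leq d$. The form $C_d$ vanishes on this kernel, so it is a unique combination of these forms. Cramer's rule gives the $b_{aj}$.
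\end{proof}

\subsection{The connection}
Let $d\geq3$. Denote by $J^n$ the bundle of $n$-jets of tuples modulo constants, and by $E^n\subset J^n$ the kernel of the trace. Put $c_i=\prod_{l\neq i}(p_i-p_l)^{-1}$. In degree $j\leq d-1$, the trace $\bigoplus_i\C\omega_i^j\to{\rm Sym}^j\Omega^1$ is onto, with kernel
$$G_j=\big\{\,(c_i\,q(p_i)\,\omega_i^j)_i\ \big|\ q\in\C[p],\ \deg q\leq d-2-j\,\big\}.$$
Hence $E=E^{d-1}$ has rank $\binom{d-1}2$, and truncation identifies it with $E^{d-2}$.

The Spencer operator $J^{d-1}\to\Omega^1\otimes J^{d-2}$ differentiates the coefficients of a jet and subtracts its formal derivative. It kills the jets of tuples and commutes with the trace. It thus defines a connection $\nabla$ on $E$, independent of coordinates, whose horizontal sections are the ARs \cite{He}. These form a local system and span a subbundle $A$. We will work with the quotient
$$Q=E/A.$$
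Define homogeneous sections of $J^{d-1}$ and of $E\simeq E^{d-2}$ by
$$\mathbf w=\Big(\frac{c_i\,\omega_i^{d-1}}{(d-1)!}\Big)_i,\qquad \mathbf v=\Big(\frac{c_i\,\omega_i^{d-2}}{(d-2)!}\Big)_i .$$
The trace of $\mathbf w$ is $dt^{d-1}/(d-1)!$.

\begin{lem}\label{L:conn}
Let $F$ have Cauchy data $(0,\dots,0,h)$ on $\Gamma_\tau$, and set $e_F=j^{d-1}F-h\mathbf w$.

{\rm 1.} This is a section of $E$ along $\Gamma_\tau$, and $\nabla_se_F=h\mathbf v$. Every horizontal section along $\Gamma_\tau$ arises in this way, with $h=0$.

{\rm 2.} If $h=0$, the curvature is given by $[\nabla_s,\nabla_t]\,e_F=-C_d(F)\,\mathbf v$.

{\rm 3.} If $Q$ is flat, then $\W$ has maximal rank.
\end{lem}

\begin{proof}
Take $\tau=0$. Along $\Gamma_0$, the $(d-1)$-jet of $\Tr F$ is the trace of $h\mathbf w$. The formal $s$-derivative of $\mathbf w$ is $\mathbf v$. This gives the formula in 1. For $h=0$, the sections $e_F$ span a space of dimension $\binom d2-(d-1)$, which is the rank of $E$.

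For 2., put $\psi=C_d(F)$, so that $\Tr F=\psi\,t^d/d!+O(t^{d+1})$. Then $e_F$ extends to a section of $E$ of the form $e=j^{d-1}F-t\psi\mathbf w+O(t^2)$. One has $\nabla_se=t\psi\mathbf v+O(t^2)$ and $\nabla_te=O(t)$, and the formula follows.

If $Q$ is flat, 2.\ shows that either $E$ is flat or $\mathbf v$ is a section of $A$. Up to non-zero constants, $\nabla_s$ and $\nabla_t$ induce the maps $q\mapsto q$ and $q\mapsto pq$ from $G_j$ to $G_{j-1}$. So the iterated derivatives of $\mathbf v$ span $E$. In both cases $A=E$.
\end{proof}

\section{\bf The integers $\sigma$ and $\delta$}\label{S:local}

\subsection{Local models}
\begin{defn}
A \emph{local model} is a $d$-web on a bidisc with coordinates $(s,t)$, regular outside $D=\{s=0\}$, which is a union of $r$ branches of the following kind. The $\alpha$-th branch consists of the $\nu_\alpha$ determinations of a first integral $u_\alpha(x,t)$, where $x^{\nu_\alpha}=s$, the function $u_\alpha$ is holomorphic, and $\partial_xu_\alpha$ does not vanish.

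A web \emph{has this model} at a point if near that point it is the pull-back of the model under $(s,t)\mapsto(s^n,t)$, for some $n\geq1$.
\end{defn}

Fix $\tau$ and put $p=(0,\tau)$. We now consider tuples defined along the universal cover of a punctured neighbourhood of $p$ in $\Gamma_\tau$. Such a tuple is {\it regular} if, on each branch, its components are the determinations of one element of $\C\{x\}$. Let $\mathcal R$ be the space of regular tuples. Let $\mathcal T$ be the space of tuples whose trace extends holomorphically to a neighbourhood of $p$ in the bidisc. It contains $\mathcal R$ and the constant tuples. We set
\begin{equation}\label{E:def}
\sigma=\dim\frac{\mathcal T}{\mathcal R+\C^d},\qquad\quad
\delta=\sum_{i<j}\ord_s\big(p_i-p_j\big)\big|_{\Gamma_\tau}-\frac{d-r}2 .
\end{equation}
The second formula is the usual one for the $\delta$-invariant of the curve $\prod_i(z-p_i(s,\tau))=0$ over $s=0$. A model {\it satisfies $\sigma=\delta$} if this holds for every $\tau$.

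We use the index theorem of Komatsu and Malgrange \cite{Ko,Ma}. {\it Let $L=M(s)\partial_s^n+\cdots$ be a $d\times d$ matrix of differential operators of order at most $n$ with coefficients in $\C\{s\}$, and with $\det M\not\equiv0$. On $\C\{s\}^d$, it has finite-dimensional kernel and cokernel, and its index is $nd-\ord_s\det M$.}

\begin{prop}\label{P:index}
One has $\sigma\leq\delta$. Equality holds if and only if
\begin{equation}\tag{$\star$}
\text{every tuple whose Cauchy data are holomorphic at $p$ belongs to }\mathcal T.
\end{equation}
\end{prop}

\begin{proof}
The $\C\{s\}$-module $\mathcal R$ is free of rank $d$, with basis $1,x,\dots,x^{\nu_\alpha-1}$ on each branch. On first integrals, $\partial_t$ acts as the holomorphic vector field $(\partial_tu_\alpha/\partial_xu_\alpha)\partial_x$. So $C=(C_0,\dots,C_{d-1}):\mathcal R\to\C\{s\}^d$ is a matrix of holomorphic differential operators, whose $j$-th row has order at most $j$.

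By \eqref{E:C}, the matrix $M$ of leading coefficients is a product of two matrices. One is the Vandermonde matrix of the $p_i$. The other is block diagonal, its blocks being the Vandermonde matrices of the determinations of $x$. Hence
$$\ord_s\det M=\sum_{i<j}\ord_s(p_i-p_j)+\sum_\alpha\frac{\nu_\alpha-1}2=\delta+d-r .$$
Compose the $j$-th row with $\partial_s^{d-1-j}$ and apply the index theorem. This shows that $C$ has index $\binom d2-\delta-(d-r)$ on $\mathcal R$.

The kernel of $C$ on $\mathcal T$ has dimension at most $\binom d2$ by Lemma \ref{L:P}, so $\mathcal T/\mathcal R$ is finite-dimensional. Its dimension is $\sigma+d-r$. Therefore
$${\rm index}\big(C:\mathcal T\to\C\{s\}^d\big)=\tbinom d2-(\delta-\sigma).$$
It follows that $\sigma\leq\delta$. Equality means that $C$ is onto and that $\mathcal T$ contains all the tuples with zero Cauchy data. Together, these two conditions are equivalent to $(\star)$.
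\end{proof}

\subsection{From local to global}
\begin{prop}\label{P:extend}
If a local model satisfies $\sigma=\delta$, then $Q$ extends across $D$ as a vector bundle with a holomorphic connection.
\end{prop}

\begin{proof}
Fix $\tau$. Let $F$ have Cauchy data $(0,\dots,0,h)$, with $h$ a polynomial. By $(\star)$, its trace is single-valued. Continuing $F$ around $D$ therefore changes it by a tuple with zero trace, that is, by an AR. So the class of $e_F$ in $Q$ is single-valued on $\Gamma_\tau\setminus D$.

Taking $h=0$, we see that $Q$ has trivial monodromy on $\Gamma_\tau\setminus D$. Parallel transport in the $s$-direction, starting from a frame over $\{s=s_0\}$, thus gives a holomorphic frame of $Q$ outside $D$. In this frame the connection form is $\Theta(s,t)\,dt$, and the curvature matrix is $\partial_s\Theta$.

Now take $h=s^n$. By Lemma \ref{L:conn}.1, the coordinates of $s^n\mathbf v$ are derivatives of single-valued functions of $s$. They have zero residue for all $n\geq0$, so the coordinates of $\mathbf v$ are holomorphic at $s=0$. When $h=0$, the function $C_d(F)$ is also holomorphic there, by $(\star)$. Lemma \ref{L:conn}.2 then shows that the Laurent series of $\partial_s\Theta(s,\tau)$ has no negative terms. As this holds for all $\tau$, the matrix $\Theta$ is holomorphic.
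\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, points 1 and 2]
The first point is Proposition \ref{P:index}. For the second, note that the conclusion of Proposition \ref{P:extend} is preserved by pull-back. So $(Q,\nabla)$ extends holomorphically near each point of $\Delta$ outside a finite set $Z$.

The free rational curves $f:\PP^1\to X\setminus Z$ sweep out a dense subset of $X$, and they satisfy $\deg f^*K_X\leq-2$ \cite[II.3]{Kol}. On such a curve, not contained in $\Delta$, the local monodromies of $f^*Q$ are trivial. Hence $f^*Q$ has a global horizontal frame. In this frame, the entries of the curvature of $Q$ are holomorphic sections of $f^*K_X$, so they vanish. Thus $Q$ is flat, and Lemma \ref{L:conn}.3 concludes the proof.
\end{proof}

\section{\bf Ordinary models}\label{S:ordinary}

A local model is {\it ordinary} if its branches are:
\begin{itemize}
\item $e$ {\it transverse} foliations $u=t+g_i(t)s+O(s^2)$, the $g_i(t)$ being distinct and non-zero;
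\item $b$ {\it envelopes} $u=t+\mu_\alpha(t)x+O(x^2)$, where $x^2=s$, the $\mu_\alpha(t)^2$ being distinct and non-zero;
\item $k$ foliations $u=s\cdot(\text{unit})$ having $D$ as a {\it leaf}, with arbitrary mutual contact.
\end{itemize}
Thus $d=e+2b+k$. We write $\W^0$ for the subweb formed by the last $k$ foliations, and $\W^1$ for $\W^0$ together with the envelopes. In the three cases, $p_i$ has order $0$, order $1/2$, and order at least $1$ respectively. So \eqref{E:def} gives
\begin{equation}\label{E:delta}
\delta(\W)=\delta(\W^1)=\delta(\W^0)+b(b-1)+bk .
\end{equation}

For a model of maximal rank, the operator $P$ of Lemma \ref{L:P} is single-valued by uniqueness. It is therefore meromorphic along $D$. With $\theta=s\partial_s$, we write it as
$$P=\sum_{n\geq-N}s^nP_n,\qquad P_n=\sum_j q_{nj}(t,\theta)\,\partial_t^j,\qquad P_{-N}\neq0 .$$
The only term with $j=d$ has $n=0$.

\begin{lem}\label{L:lead}
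Consider an ordinary model of maximal rank.

{\rm 1.} If $P$ has holomorphic coefficients, then $\sigma=\delta$.

{\rm 2.} The order $\kappa$ of $P_{-N}$ in $\partial_t$ is at least $k$.
\end{lem}

\begin{proof}
1. A trace with holomorphic Cauchy data solves $P\Phi=0$. It thus coincides with the holomorphic solution given by the Cauchy--Kovalevskaya theorem. This is $(\star)$.

2. Let $u_1,\dots,u_k$ be the first integrals of $\W^0$, and let $\lambda\in\C$ be very general. Consider the tuples of $\W^0$ of the form $F_i=u_i^\lambda f_i(u_i)$, with $f_i$ a polynomial of degree less than $m$. They form a space of dimension $km$. Let $V_m$ be the subspace on which $\Tr F=O(s^{\lambda+m})$.

The leading term $s^{\lambda+l}h(t)$ of a trace satisfies $P_{-N}(t,\lambda+l,\partial_t)h=0$, an equation of order $\kappa$. So each $l<m$ imposes at most $\kappa$ conditions, and $\dim V_m\geq(k-\kappa)m$.

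On the other hand, by the proof of Lemma \ref{L:P}, the system $C_0=\dots=C_{k-1}=0$ of $\W^0$ defines a differential module of finite dimension over the field of meromorphic germs. Hence there are holomorphic differential operators $T_i\neq0$ and $T_{ij}$ with $T_iF_i=\sum_jT_{ij}C_j(F)$. As $\lambda$ is very general, $T_i$ shifts the order of $F_i$ by a fixed integer. So there is a constant $c$, independent of $m$, such that $F_i=O(s^{\lambda+m-c})$ on $V_m$. This gives $\dim V_m\leq kc$. Letting $m$ grow, we get $\kappa\geq k$.
\end{proof}

\subsection{The inductive form of the criterion}
\begin{prop}\label{P:induction}
If the subwebs $\W^0$ and $\W^1$ of an ordinary model have maximal rank, then the model satisfies $\sigma=\delta$.
\end{prop}

\begin{proof}
Adding branches cannot decrease $\sigma$. By \eqref{E:delta} and Proposition \ref{P:index}, it is therefore enough to treat $\W^1$.

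If $b=0$, Lemma \ref{L:lead}.2 applied to $\W^0$ gives $N=0$. So $P$ is holomorphic and $\sigma=\delta$.

In general, pull $\W^1$ back by $s=x^2$. Each envelope splits into two transverse foliations, and we get an ordinary model with $b=0$. It satisfies $(\star)$ by the first case. Let $F$ be a tuple of $\W^1$ with Cauchy data in $\C\{s\}$. Its trace $\Phi(x,t)$ is then holomorphic. The continuation of $F$ around $D$ has the same Cauchy data, and has trace $\Phi(-x,t)$. By Lemma \ref{L:P}.2, the two traces agree. So $\Phi$ is holomorphic in $(s,t)$, which is $(\star)$.
\end{proof}

\subsection{The converse}
\begin{proof}[Proof of Theorem \ref{T:main}, point 3]
By Lemma \ref{L:lead}.1, we have to show that $P$ is holomorphic.

{\it Step 1: one has $N=e+b$.} For $w=1,2$, let $\Sigma_w$ be the set of pairs $(n,j)$ with $q_{nj}\neq0$ at which $j-wn$ is largest. Let $j_w^-\leq j_w^+$ be the extreme values of $j$ on $\Sigma_w$.

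Let $u$ be the first integral of the $i$-th transverse foliation. Substitute $s=z/\lambda$ in the identity $P(e^{\lambda u})=0$, and let $\lambda\to\infty$. The dominant term gives
$$\sum_{(n,j)\in\Sigma_1}z^nq_{nj}(t,z\partial_z)\,e^{g_iz}=0 .$$
For general $t$, the $e$ sequences $(g_i^m/m!)_m$ thus satisfy a linear recurrence of order $j_1^+-j_1^-$, which is non-degenerate for large $m$. These sequences remain linearly independent for large $m$, so $j_1^+-j_1^-\geq e$.

For an envelope, apply $P$ to $e^{\lambda u(x,t)}+e^{\lambda u(-x,t)}$ and substitute $s=z/\lambda^2$. The operator attached to $\Sigma_2$ then kills $\cosh(\mu_\alpha\sqrt z)$. So the $b$ sequences $(\mu_\alpha^{2m}/(2m)!)_m$ satisfy a recurrence of order $(j_2^+-j_2^-)/2$, and $j_2^+-j_2^-\geq2b$.

By convexity one has $j_1^-\geq j_2^+$, with equality only if the corresponding points of $\Sigma_1$ and $\Sigma_2$ coincide. Likewise $j_2^-\geq\kappa$, with equality only if $(-N,\kappa)\in\Sigma_2$. Using Lemma \ref{L:lead}.2, we get
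$$d\ \geq\ j_1^+\ \geq\ j_1^-+e\ \geq\ j_2^++e\ \geq\ j_2^-+2b+e\ \geq\ \kappa+2b+e\ \geq\ d .$$
So equality holds throughout. Hence $\Sigma_1$ joins $(0,d)$ to $(-e,d-e)$, and $\Sigma_2$ joins this point to $(-e-b,k)=(-N,\kappa)$.

{\it Step 2: modulo $s^{e+b}$, every holomorphic germ is the trace of a regular tuple.} Use unknown functions $f_i$ on the transverse foliations and $h_\alpha$ on the envelopes. Up to lower derivatives of each unknown, the coefficient of $s^m$ in the trace is
$$\sum_i\frac{g_i^m}{m!}\,f_i^{(m)}(t)+\sum_\alpha\frac{2\mu_\alpha^{2m}}{(2m)!}\,h_\alpha^{(2m)}(t),\qquad 0\leq m<e+b .$$
Give $f_i^{(l)}$ the weight $l$, and $h_\alpha^{(l)}$ the weight $l-e$. The $m$-th expression has weight at most $\max(m,2m-e)$. The matrix of the terms of exactly that weight is block triangular. Its diagonal blocks are, up to rescaling, the Vandermonde matrices of the $g_i$ (rows $m<e$) and of the $\mu_\alpha^2$ (rows $m\geq e$). It is therefore invertible. As in Lemma \ref{L:P}, one differentiates the equations up to a common weight and adjusts the initial values. So the system can be solved for any right-hand side.

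By Step 1, $P$ sends the multiples of $s^{e+b}$ to holomorphic germs, and it kills all traces. By Step 2, it sends every holomorphic germ to a holomorphic germ. Applying it to monomials shows that its coefficients are holomorphic.
\end{proof}

\section{\bf The webs by conics on quartic del Pezzo surfaces}\label{S:dP}

\subsection{Pencils tangent only along common leaves}
\begin{prop}\label{P:pencils}
Let $f_1,\dots,f_d$ be distinct fibrations in rational curves on a smooth projective surface. Assume that a curve along which two of them are tangent is always contracted by both. Then they form a web of maximal rank. This holds in particular for pencils of rational curves such that all the maps $(f_i,f_j)$ are birational.
\end{prop}

\begin{proof}
We argue by induction on $d$. Let $X$ be the complement of those fibres of $f_1$ which contain a component of the discriminant. It is swept out by the other fibres. At a general point of a remaining component $D$, the web is an ordinary model with $b=0$. The subweb $\W^0=\W^1$ does not contain $f_1$, so it has maximal rank by induction. Proposition \ref{P:induction} and Theorem \ref{T:main}.2 now apply. For the last assertion, recall that a birational map is \'etale at the general point of any curve which it does not contract.
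\end{proof}

The five first integrals of Bol's web are pairwise birational. So the proposition already accounts for the existence of Abel's five-term identity.

\subsection{Proof of Theorem \ref{T:appl}.1}
We use Segre's description of the conics on $S$. The plane of a conic lies in a singular quadric containing $S$. Such a quadric has rank $4$ or $3$, and its planes cut two pencils of conics or one pencil respectively.

The smooth locus $X$ of $S$ is swept out by complete rational curves. Indeed, $S$ is not a cone, so a general tangent hyperplane misses its singular points. The section it cuts is a singular quartic of arithmetic genus $1$ containing no plane cubic. All its components are therefore rational.

\subsubsection{Pairs of pencils}
Consider two pencils and their planes through a general point $x\in S$. If the planes lie in distinct quadrics, their intersection is a linear subspace of $S$, hence equals $\{x\}$. If they lie in one quadric with vertex $o$, they meet in the line $ox$, which cuts $S$ in two points. So the pair is birational, with one exception: the two rulings of a quadric $q$ of rank $4$ whose vertex is not on $S$.

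In that case, projecting from the vertex makes $S$ a finite double cover of a smooth quadric surface $\bar q$. In suitable coordinates, $q$ does not involve $x_0$, and every other quadric through $S$ has the form $x_0^2+q'(x_1,\dots,x_4)$. The covering involution is $\iota:x_0\mapsto-x_0$.

\subsubsection{The induction}
We argue by induction on $|I|$. Let $D$ be a component of the discriminant of $\W_I$.

Suppose first that $D$ is a leaf of any two foliations tangent along it. Then $\W_I$ is ordinary along $D$, with $b=0$. A finite map contracts no curve, so the pencils of $\W^0$ are pairwise birational. By Proposition \ref{P:pencils}, $\W^0=\W^1$ has maximal rank.

Otherwise, the two rulings of some $q\in I$ as above are tangent along $D$ and transverse to it. Then $D\subset\{x_0=0\}$. Moreover $D$ is not a line, since a line would project to a member of one ruling of $\bar q$. We take the quotient by $\iota$ as local model. The quadrics of $I$ contribute as follows.
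\begin{itemize}
\item The rulings of $q$ become those of $\bar q$. They are transverse to each other and to $D$.
\item A quadric of rank $3$ can be written $x_0^2=x_1x_2$. Its foliation has first integral $x_0/x_1$. It is preserved by $\iota$ and has $D$ as a leaf.
\item The rulings of any other quadric $q''$ of rank $4$ are exchanged by the reflection $\iota$. If $D$ were a leaf of one of them, it would lie in a plane of each ruling and would be a line. So both are transverse to $D$.
\end{itemize}
The two rulings of $q''$ are not tangent along $D$. If they were, the vertex of $q''$ would be off $S$, and in suitable coordinates
$$q=x_4^2+q_1(x_1,x_2,x_3),\qquad q''=x_0^2+q_2(x_1,x_2,x_3),\qquad D\subset\{x_0=x_4=0\}.$$
Then $D$ would be a common component of the conics $q_1$ and $q_2$, and $S$ would be singular along $D$.

Pencils from distinct quadrics form birational pairs, so those transverse to $D$ are not tangent along it either. Hence the quadrics $q''$ give envelopes with distinct non-zero $\mu_\alpha^2$, and the model is ordinary. Its subwebs $\W^1$ and $\W^0$ correspond to $I\setminus\{q\}$ and to the members of $I$ of rank $3$. Both have maximal rank by induction.

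In both cases Proposition \ref{P:induction} gives $\sigma=\delta$, and Theorem \ref{T:main}.2 ends the proof. \qed

\section{\bf Two new exceptional webs}\label{S:new}

\subsection{The 12-web: proof of Theorem \ref{T:appl}.2}
Let $\W_{10}$ be the web obtained from \eqref{E:12} by dropping the factor $du\,dv$. Every smooth quartic del Pezzo surface has equations $\sum x_j^2=\sum e_jx_j^2=0$. It is locally parametrized by Jacobi's elliptic coordinates, $x_j^2=(u-e_j)(v-e_j)/R_j(e_j)$. The rulings of the quadric $\sum_j(e_j-e_i)x_j^2=0$ are the null curves of
$$\sum_j(e_j-e_i)\,dx_j^2=\frac{v-u}4\Big(\frac{du^2}{R_i(u)}-\frac{dv^2}{R_i(v)}\Big),$$
where the equality follows from partial fractions. So $\W_{10}$ is $\W_{{\rm dP}_4}$ and has maximal rank.

Write $U_i=\int^u dz/\sqrt{R_i(z)}$ and $V_i=\int^v dz/\sqrt{R_i(z)}$. The first integrals of $\W_{12}$ are $u$, $v$ and the $U_i\pm V_i$. We will only use the obvious ARs
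\begin{equation}\label{E:obvious}
U_i\pm V_i-(U_i\pm V_i)=0 .
\end{equation}
The forms $dU_i$ are linearly independent, because the functions $\sqrt{z-e_i}$ are.

We have $R_i/R_j=(z-e_j)/(z-e_i)$. So on $\PP^1\times\PP^1$, the discriminant of $\W_{12}$ consists of the diagonal and of the curves $u=e_i$ and $v=e_i$. We will see that both webs have ordinary models there. By Theorem \ref{T:main}.3, $\W_{10}$ then satisfies $\sigma=\delta$. It suffices to show that adding $u$ and $v$ raises $\sigma$ at least as much as $\delta$.

{\it Along $u=e_1$} (the other nine curves are similar). Take $s=u-e_1$. The foliations $v$ and $U_1\pm V_1$ are transverse, and $D$ is a leaf of $u$. For $i\geq2$, the pair $U_i\pm V_i$ is an envelope, with $\mu_i^2=4R_i(v)/R_i'(e_1)$. These four functions are distinct. By \eqref{E:delta}, $\delta$ rises by $4$.

For $i\geq2$, the $u$-components of the relations \eqref{E:obvious} are the four functions $\int_{e_1}^udz/\sqrt{R_i}$. They are odd in $\sqrt s$ and independent, hence independent modulo $\C\{s\}$. Tuples of $\W_{10}$ have no $u$-component. So $\sigma$ rises by at least $4$.

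{\it Along the diagonal.} We take the quotient by $u\leftrightarrow v$, with $s=(u-v)^2$. The five foliations $(U_i-V_i)^2$ have $D$ as a leaf. The five foliations $U_i+V_i$ are transverse, with distinct directions since the functions $U_i''/U_i'=-R_i'/2R_i$ are distinct. The pair $(u,v)$ is one envelope. By \eqref{E:delta}, $\delta$ rises by $5$.

On this envelope, a regular tuple has components $(f(u),f(v))$. The relations \eqref{E:obvious} with the minus sign have components $(U_i,-V_i)$. These five pairs are independent modulo regular and constant ones. So $\sigma$ rises by at least $5$.

By Theorem \ref{T:main}.2, the web $\W_{12}$ has rank $55$. It contains Bol's web, so it is exceptional. \qed

\smallskip
The rank rises by $19$, whereas \eqref{E:obvious} provides only ten relations. The existence of the nine others comes from the criterion.

\subsection{The 11-web: proof of Theorem \ref{T:appl}.3}
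For this web a direct count is shorter than the criterion. Put $(\ell_1,\dots,\ell_4)=(x,\,1-x,\,-y,\,y-1)$, so that $\sum\ell_i=0$. A model of the Spence--Kummer web \cite[\S5.12]{P2} is
\begin{equation}\label{E:SK}
\W_{SK}=\W\Big(\ \frac{\ell_i}{\ell_j}\ \ (i<j),\quad \frac{\ell_1\ell_2}{\ell_3\ell_4},\quad \frac{\ell_1\ell_3}{\ell_2\ell_4},\quad \frac{\ell_1\ell_4}{\ell_2\ell_3}\ \Big).
\end{equation}
It is exceptional, of rank $28$ \cite{P1}. Write $x=\sin^2\alpha$, $y=\sin^2\beta$, $u=\alpha+\beta$ and $v=\alpha-\beta$. Let $\mathcal S$ be the space of traces of $\W_{SK}$. We need $17$ functions of the form $f(u)+\tilde f(v)$ in $\mathcal S$, independent modulo constants. Set
\begin{align*}
g_1(z)&=z, & g_2(z)&=\log\tan\tfrac z2, & g_3(z)&=\log\tan\big(\tfrac z2+\tfrac\pi4\big),\\
h_1(z)&=\log\tan z, & h_2(z)&=\log\cos z, & h_3(z)&=\log\sin z .
\end{align*}
By the addition formulas, the six functions $g_i(u)\pm g_i(v)$ define the same foliations as the $\ell_i/\ell_j$. The three functions $h_i(u)-h_i(v)$ define the last three foliations of \eqref{E:SK}. We claim that $\mathcal S$ contains
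\begin{enumerate}
\item[(a)] the six functions $g_i(u)$, $g_i(v)$, and the three functions $g_i(u)^2+g_i(v)^2$;
\item[(b)] the function $R(\sin^2u)-R(\sin^2v)$;
\item[(c)] the four functions $h_2(u)$, $h_2(v)$, $h_3(u)$, $h_3(v)$, and the three functions $h_i(u)^2+h_i(v)^2$.
\end{enumerate}
Point (a) follows from the parallelogram law, and (b) is the five-term identity.

For (c), put $(m_1,m_2,m_3)=(1,\,x-y,\,1-x-y)$. Up to sign these are the sums $\ell_i+\ell_j$, and we have $m_2=\sin u\sin v$ and $m_3=\cos u\cos v$. Let $L_i=\log\ell_i$, $M_j=\log m_j$ and $N_j=M_j-\frac14\sum_iL_i$. The functions $h_i(u)+h_i(v)$ are the differences $N_j-N_k$. So it suffices to show that these differences and their squares lie in $\mathcal S$.

Each $L_i-M_j$ is a function of a single ratio $\ell_i/\ell_{i'}$. Hence $N_j\in\mathcal S$, and
$$4N_j^2=\sum_i(L_i-M_j)^2-\frac14\sum_{i<i'}(L_i-L_{i'})^2\ \in\ \mathcal S .$$
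From $\ell_1\ell_2-\ell_3\ell_4=m_2m_3$ and its two analogues, each $N_j+N_k$ with $j\neq k$ is a first integral of one of the last three foliations. Therefore $(N_j-N_k)^2=2N_j^2+2N_k^2-(N_j+N_k)^2$ lies in $\mathcal S$. This proves (c).

It remains to check independence. Up to constants, $g_1,g_2,g_3,h_2,h_3$ are logarithms of multiplicatively independent rational functions of $e^{iz}$. They are thus algebraically independent over $\C(e^{iz})$. The differential of $R(\sin^2z)$ is a non-zero multiple of $h_3\,dh_2-h_2\,dh_3$. Being antisymmetric, it is not the differential of a quadratic polynomial in these logarithms. So the $17$ functions are independent, and $\W_{11}$ has rank $28+17=45$. \qed

\subsection{Comparison with the known families}\label{SS:new}
A linearization of four pencils of lines is projective \cite[Cor.\,6.1.9]{PP2}. So a web containing four such pencils and a curved foliation is not linearizable.

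The web $\W_{11}$ consists of six pencils of lines and five curved foliations. Hence none of its 9-subwebs is linearizable.

A 10-subweb of $\W_{12}$ contains both rulings of one quadric and one ruling of each of three others. Four rulings taken from distinct quadrics are pencils of lines in a suitable plane model of the surface. In that model the opposite rulings are pencils of conics \cite[\S4.3]{P2}. So no 10-subweb of $\W_{12}$ is linearizable.

Finally, $\W_{{\rm dP}_4}$ determines the surface \cite[\S4.3]{P2}. The webs $\W_{12}$ therefore depend on two moduli.

\section{\bf Questions and perspectives}\label{S:questions}

Theorem \ref{T:main} does not solve Chern's problem. It characterizes maximal rank only for webs on uniruled surfaces which have ordinary models. In particular, it says nothing about two foliations which are tangent along a curve transverse to both, unless that curve is a mirror. Such tangencies occur on a general cubic surface, whose web by conics does not have maximal rank \cite[\S5.1]{P2}.

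\begin{question}
In a web of maximal rank, is a curve along which two foliations are tangent always a leaf, an envelope, or the mirror of a local symmetry?
\end{question}

The webs $\W_{11}$ and $\W_{12}$ carry the two weight $3$ identities considered in \cite{P1,P2}. We have not found an example of higher weight.

\begin{question}
Is there a web satisfying $\sigma=\delta$ along its discriminant which carries a non-trivial functional equation of the tetralogarithm?
\end{question}

\end{document}
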